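\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Killing cohomology and co-$t$-structures]{Killing cohomology and the co-$t$-structure of a compact corigid object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\begin{abstract}
Pauksztello showed in \cite{P1} that a compact simply connected corigid generator $S$ of a triangulated category induces a non-degenerate co-$t$-structure with coheart equivalent to $\Mod(\End(S)^{\mathrm{op}})$. His proof, like the later one of Keller and Nicol\'as for the co-$t$-structure, goes through the construction of preenvelopes.

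We give a shorter proof which uses none. It rests on one observation: for suitable subspaces of the cohomology of an object, there is a morphism which realises the quotient map. The decomposition triangles, the orthogonality and the equivalence each follow by choosing an object and a subspace.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\T$ be a triangulated category with set indexed coproducts, generated by the suspensions of a compact object $S$. Think of $H^iX=\Hom(S,\Sigma^iX)$ as the cohomology of $X$; this is what it is when $S$ is a differential graded algebra (DGA) viewed in its own derived category. Consider the objects with cohomology in non-negative degrees and those with cohomology in non-positive degrees. When $S$ resembles a chain DGA, Hoshino, Kato and Miyachi \cite{HKM} showed that these two classes are the halves of a $t$-structure. When $S$ resembles a simply connected cochain DGA, Pauksztello \cite[Theorem 2.4]{P1} showed that they are the halves of a co-$t$-structure, or weight structure in the language of Bondarko \cite{Bondarko}, and that $H^0$ identifies the coheart with the category of right $\End(S)$-modules. We give a new proof of the latter result, which is stated below as Theorem \ref{main}.

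The proof in \cite{P1} has three stages. First, the positive cohomology of an object is killed by a sequence of cones and a homotopy colimit. Secondly, morphisms are extended along this sequence to show that the result is a preenvelope, from which orthogonality follows. Thirdly, every object of the coheart is shown to be a coproduct of copies of one object, and the morphisms between such coproducts are computed.

The simplest later treatment known to us is that of Keller and Nicol\'as \cite[Theorem 4.1]{KN}, which they base on work of Dwyer, Greenlees and Iyengar \cite[Propositions 3.3 and 3.9]{DGI}. They work under weaker hypotheses, and they shorten the first stage by attaching cells in all positive degrees at once. The second stage remains, as Steps 6 and 7 of their proof, and their theorem does not address the coheart. There are also general existence theorems for co-$t$-structures generated by a set of objects; see \cite[Theorem 5]{P2}, \cite[Theorem 4.3]{AI} and \cite[Theorem 6.3]{NP}. These give one half only as a perpendicular category, and so leave its description by cohomology still to be proved.

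Here we dispense with the second and third stages. The idea is to let the first stage kill, along with the positive cohomology, arbitrary subspaces of $H^{-1}X$ and $H^0X$. The only extra work is to choose a vector space complement after each cone. The theorem then comes from four choices of an object and a subspace:
\begin{center}
\medskip
\begin{tabular}{l|l|l}
object & subspace killed & conclusion\\ \hline
any $X$ & positive degrees & decomposition triangle\\
cone of $A\to B$ & a complement of $HB$ & orthogonality, faithfulness\\
$S^{(I)}$ & positive degrees & density\\
$C\oplus D$ & graph of a linear map & fullness
\end{tabular}
\medskip
\end{center}
No morphism has to be extended along a sequence or factored through a homotopy colimit, and the objects of the coheart need not be classified. Every long exact sequence that we use is that of the one functor $H$.

The method of attaching cells is taken from \cite{DGI} and \cite{KN}, and the first and third rows of the table are essentially the arguments of \cite{P1} and \cite{KN}. What we have not found elsewhere is the version with a prescribed kernel and its use in the second and fourth rows.

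Section \ref{definitions} fixes notation and states the theorem. Section \ref{existence} contains the construction. We obtain the co-$t$-structure from it in section \ref{structure} and the coheart in section \ref{coheart}. None of the proofs relies on a result from the papers just mentioned.

\section{Definitions, notation and the main theorem}\label{definitions}

We denote the suspension functor of $\T$ by $\Sigma$, and a coproduct of copies of $S$ indexed by a set $I$ by $S^{(I)}$.

\subsection{Co-$t$-structures}

We use the conventions of \cite{P1}.

\begin{dfn}\label{cot}
A \emph{co-$t$-structure} on $\T$ consists of two full subcategories $\A$ and $\B$ such that:
\begin{enumerate}
\item[(0)] both are closed under direct summands;
\item[(1)] $\Sigma^{-1}\A\subseteq\A$ and $\Sigma\B\subseteq\B$;
\item[(2)] $\Hom(\Sigma^{-1}\A,\B)=0$;
\item[(3)] every object $X$ lies in a distinguished triangle $\Sigma^{-1}A\to X\to B\to A$ with $A\in\A$ and $B\in\B$.
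\end{enumerate}
It is \emph{non-degenerate} if $\bigcap_{n\in\Z}\Sigma^n\A$ and $\bigcap_{n\in\Z}\Sigma^n\B$ contain only zero objects. Its \emph{coheart} is $\A\cap\B$.
\end{dfn}

\subsection{The co-$t$-structure of a corigid object}

The following hypotheses are in force from now on.

\begin{setup}\label{setup}
Let $\T$ be a triangulated category with set indexed coproducts and let $S$ be an object of $\T$. Put
\[
k=\End(S),\qquad H^iX=\Hom(S,\Sigma^iX),\qquad HX=\bigoplus_{i\in\Z}H^iX,
\]
so that $HX$ is a graded right $k$-module. We assume that:
\begin{enumerate}
\item[(a)] $S$ is \emph{compact}, that is, $H$ preserves coproducts;
\item[(b)] the suspensions of $S$ \emph{generate} $\T$, that is, $HX=0$ implies $X=0$;
\item[(c)] $S$ is \emph{simply connected corigid}, that is, $H^iS=0$ for $i<0$ and for $i=1$, and $H^0S=k$ is a division ring.
\end{enumerate}
\end{setup}

\begin{thm}[Pauksztello]\label{main}
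In Setup \ref{setup}, the subcategories
\begin{align*}
\A&=\{X\in\T \mid H^iX=0 \text{ for } i<0\},\\
\B&=\{X\in\T \mid H^iX=0 \text{ for } i>0\}
\end{align*}
form a non-degenerate co-$t$-structure on $\T$. Its coheart $\C=\A\cap\B$ is abelian, and $H^0=\Hom(S,-):\C\to\Mod(k^{\mathrm{op}})$ is an equivalence onto the category of right $k$-modules.
\end{thm}

\subsection{Two standard facts}\label{facts}

First, a morphism $f$ is invertible whenever $Hf$ is bijective, since its cone then vanishes by (b).

Secondly, the \emph{homotopy colimit} \cite{BN} of a sequence $X_0\to X_1\to\cdots$ is the object $Y$ in a distinguished triangle
\[
\coprod_n X_n\xrightarrow{1-\mathrm{shift}}\coprod_n X_n\longrightarrow Y\longrightarrow\Sigma\coprod_n X_n.
\]
By (a), $H$ takes the first morphism to the endomorphism $1-\mathrm{shift}$ of $\bigoplus_n HX_n$, which is injective with cokernel $\colim HX_n$. Hence, as in \cite[Lemma 2.8]{Neeman}, the morphisms $X_n\to Y$ induce an isomorphism
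\begin{equation}\label{colim}
\colim HX_n\cong HY.
\end{equation}

\section{Existence of a morphism with prescribed kernel}\label{existence}

\begin{dfn}
A graded $k$-subspace $N$ of $HX$ is \emph{admissible} if $N^i=0$ for $i<-1$ and $N^i=H^iX$ for $i>0$.
\end{dfn}

There is no condition in degrees $-1$ and $0$. The basic example is $H^{>0}X=\bigoplus_{i>0}H^iX$.

\begin{prop}\label{kill}
For every object $X$ and every admissible subspace $N$ of $HX$, there is a morphism $q:X\to Y$ such that $Hq$ is surjective with kernel $N$.
\end{prop}

\begin{proof}
Choose a basis of each $N^j$. A basis vector of degree $j$ is a morphism $\Sigma^{-j}S\to X$. Together these give a morphism $p:P\to X$, where $P$ is a coproduct of objects $\Sigma^{-j}S$ with $j\geqslant-1$.

If $i\leqslant0$ then $i-j\leqslant1$, so by (c) the group $H^i(\Sigma^{-j}S)=H^{i-j}S$ is $k$ for $j=i$ and zero otherwise. Hence $H^ip$ maps $H^iP$ isomorphically onto $N^i$. If $i>0$ then the image of $H^ip$ contains a basis of $N^i=H^iX$. Thus $Hp$ has image $N$ and is injective in degrees $\leqslant0$.

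Complete $p$ to a distinguished triangle $P\to X\xrightarrow{f}X'\to\Sigma P$. The exact sequence
\[
H^iP\longrightarrow H^iX\longrightarrow H^iX'\longrightarrow H^{i+1}P\longrightarrow H^{i+1}X
\]
shows that $Hf$ has kernel $N$ and is surjective in negative degrees. In positive degrees $Hf$ is zero. So any graded complement $N'$ of $\im Hf$ in $HX'$ is again admissible.

We may therefore repeat the construction with $(X',N')$, and so on. This gives a sequence $X=X_0\xrightarrow{f_0}X_1\xrightarrow{f_1}\cdots$ with $\ker Hf_0=N$ and
\[
HX_n=\im Hf_{n-1}\oplus\ker Hf_n\qquad\text{for }n\geqslant1.
\]
The map $Hf_n$ kills the second summand and takes the first isomorphically onto $\im Hf_n$, the first summand of $HX_{n+1}$. Hence $\colim HX_n\cong\im Hf_0\cong HX/N$. By \eqref{colim}, the morphism $q$ from $X_0$ to the homotopy colimit has the required property.
\end{proof}

We say that such a morphism $q$ \emph{kills} $N$. Note that $Hq$ maps every complement of $N$ isomorphically onto $HY$.

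\section{The co-$t$-structure induced by $S$}\label{structure}

In this section we establish the first assertion of Theorem \ref{main}.

\begin{thm}\label{first}
The pair $(\A,\B)$ is a non-degenerate co-$t$-structure on $\T$.
\end{thm}

The next lemma gives the orthogonality here and the faithfulness of $H^0$ in section \ref{coheart}.

\begin{lem}\label{vanish}
Let $f:A\to B$ be a morphism with $A\in\A$ and $B\in\B$. If $H^0f=0$, then $f=0$.
\end{lem}

\begin{proof}
In each non-zero degree either $A$ or $B$ has no cohomology, so $Hf=0$. A distinguished triangle $A\xrightarrow{f}B\xrightarrow{g}X\to\Sigma A$ therefore gives short exact sequences
\[
0\longrightarrow H^iB\longrightarrow H^iX\longrightarrow H^{i+1}A\longrightarrow0.
\]
Let $N$ be a graded complement of $\im Hg$ in $HX$. It is admissible, because $H^{i+1}A=0$ for $i<-1$ and $H^iB=0$ for $i>0$. Let $q:X\to Y$ kill $N$. Then $H(qg)$ is bijective, so $qg$ is invertible. As $gf=0$, we get $f=(qg)^{-1}qgf=0$.
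\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Conditions (0) and (1) of Definition \ref{cot} are immediate. An object of $\Sigma^{-1}\A$ lies in $\A$ and has $H^0=0$, so (2) follows from Lemma \ref{vanish}.

For (3), let $q:X\to B$ kill $H^{>0}X$. Then $B\in\B$, and $H^iq$ is bijective for $i\leqslant0$. Complete $q$ to a distinguished triangle $\Sigma^{-1}A\to X\to B\to A$. For $i<0$ the first and last maps of the exact sequence
\[
H^iX\longrightarrow H^iB\longrightarrow H^iA\longrightarrow H^{i+1}X\longrightarrow H^{i+1}B
\]
are bijective, so $H^iA=0$. Thus $A\in\A$.

Finally, an object lying in every $\Sigma^n\A$, or in every $\Sigma^n\B$, has no cohomology and is zero by (b).
\end{proof}

\section{The coheart of the co-$t$-structure of Theorem \ref{first}}\label{coheart}

The coheart $\C$ consists of the objects whose cohomology is concentrated in degree zero.

\begin{thm}\label{second}
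The functor $H^0:\C\to\Mod(k^{\mathrm{op}})$ is an equivalence. In particular, $\C$ is abelian.
\end{thm}

\begin{proof}
The functor is faithful by Lemma \ref{vanish}.

To see that it is dense, let $V$ be a right $k$-module with basis $I$. The object $S^{(I)}$ has no cohomology in negative degrees, and $H^0S^{(I)}\cong V$. If $S^{(I)}\to Y$ kills $H^{>0}S^{(I)}$, then $Y\in\C$ and $H^0Y\cong V$.

To see that it is full, let $C,D\in\C$ and let $\varphi:H^0C\to H^0D$ be $k$-linear. Since $H(C\oplus D)$ is concentrated in degree zero, its subspace
\[
N=\{(c,-\varphi(c))\mid c\in H^0C\}
\]
is admissible. Let $(u,v):C\oplus D\to Y$ kill $N$, so that $H^0u=H^0v\circ\varphi$. As $HD$ is a complement of $N$, the map $Hv$ is bijective and $v$ is invertible. Hence $\varphi=H^0(v^{-1}u)$.
\end{proof}

Together, Theorems \ref{first} and \ref{second} prove Theorem \ref{main}.

\begin{rmk}
The hypothesis $H^1S=0$ was used only to allow $j=-1$ in the proof of Proposition \ref{kill}. Without it, that proof still works for admissible subspaces with $N^{-1}=0$, since $N'$ always vanishes in negative degrees. All the subspaces we have killed are of this kind, except in Lemma \ref{vanish} when $H^0A\neq0$. So the hypothesis enters only into the faithfulness of $H^0$. That the co-$t$-structure exists without it was first shown in \cite{KN}.
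\end{rmk}

\begin{thebibliography}{99}

\bibitem{AI}
T. Aihara and O. Iyama, \textit{Silting mutation in triangulated categories}; J. London Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{BN}
M. B\"okstedt and A. Neeman, \textit{Homotopy limits in triangulated categories}; Compositio Math. \textbf{86} (1993), 209--234.

\bibitem{Bondarko}
M. V. Bondarko, \textit{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}; J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{DGI}
W. G. Dwyer, J. P. C. Greenlees and S. Iyengar, \textit{Duality in algebra and topology}; Adv. Math. \textbf{200} (2006), 357--402.

\bibitem{HKM}
M. Hoshino, Y. Kato and J. Miyachi, \textit{On $t$-structures and torsion theories induced by compact objects}; J. Pure Appl. Algebra \textbf{167} (2002), 15--35.

\bibitem{KN}
B. Keller and P. Nicol\'as, \textit{Weight structures and simple dg modules for positive dg algebras}; Int. Math. Res. Not. (2013), no.~5, 1028--1078; arXiv:1009.5904.

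\bibitem{Neeman}
A. Neeman, \textit{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}; J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{NP}
T. Nikolaus and P. P\"utzst\"uck, \textit{Unbounded weight structures: (re)construction and completion}; arXiv:2605.00783 (2026).

\bibitem{P1}
D. Pauksztello, \textit{Compact corigid objects in triangulated categories and co-$t$-structures}; Cent. Eur. J. Math. \textbf{6} (2008), 25--42. Numbering as in arXiv:0705.0102.

\bibitem{P2}
D. Pauksztello, \textit{A note on compactly generated co-$t$-structures}; Comm. Algebra \textbf{40} (2012), 386--394; arXiv:1006.5347.

\end{thebibliography}
\end{document}
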